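\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A Morawetz estimate for the Navier-Stokes equations]{A Morawetz estimate for the two-dimensional Navier-Stokes equations with applications to large time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Morawetz-type estimate for the vorticity of two-dimensional Navier-Stokes flows. After averaging in time, it bounds the velocity by the Dirichlet integral without the logarithmic loss of the Sobolev inequality. For the flow past an obstacle at an arbitrary Reynolds number, we deduce that the local kinetic energy is bounded in the mean, uniformly in space, and that the mean drag has a positive lower bound independent of the initial data. Thus the Stokes paradox does not occur for the non-stationary Navier-Stokes equations. We also treat flows in the whole plane and time-periodic flows.
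\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the flow past an obstacle:
\begin{equation*}
\begin{aligned}
\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \Div u&=0 &&\textrm{in}\ \Omega\times(0,\infty),\\
u&=0 &&\textrm{on}\ \partial\Omega\times(0,\infty),\\
u&\to u_\infty &&\textrm{as}\ |x|\to\infty,\\
u&=u_0 &&\textrm{on}\ \Omega\times\{t=0\}.
\end{aligned}
\tag{1.1}
\end{equation*}
Here $\Omega\subset\R^2$ is an exterior domain with smooth boundary and $u_\infty\neq0$ is a constant vector. The Reynolds number is $\Rey=d|u_\infty|$ with $d=\operatorname{diam}\Omega^c$, and it may have any size. We take $u_0$ solenoidal and tangent to $\partial\Omega$, with $u_0-u_\infty\in L^2$. This class includes a body set into motion from rest. The problem then has a unique global solution, which we extend by zero to $\Omega^c$. The force of the fluid on the obstacle is
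\begin{equation*}
F(t)=-\int_{\partial\Omega}(\nabla u+\nabla^Tu-pI)n\dd H,
\tag{1.2}
\end{equation*}
where $n$ is the outward normal of $\Omega$. Its component along $u_\infty$ is the drag.

For the Stokes equations the large time behavior of bounded flows is understood. Using a Liouville theorem, Abe \cite{A20} showed that the Stokes semigroup in an exterior domain is a bounded analytic semigroup on $L^\infty_\sigma$ in dimensions at least three, and obtained the corresponding bound in dimension two when the net force vanishes. He removed the last restriction in \cite{A21}. There he also showed that every bounded two-dimensional Stokes flow tends to zero locally uniformly as $t\to\infty$, whatever its velocity at space infinity. In other words, the obstacle brings the fluid to rest on every compact set. This is the non-stationary form of the Stokes paradox.

Both papers are motivated by the large time behavior of solutions to (1.1), and \cite{A21} asks whether these solutions stay bounded. Global solutions for non-decaying data are constructed in \cite{A18}, \cite{MS}, with estimates that grow in time. The stability theorem of Maekawa \cite{Mae} requires a small Reynolds number and a small perturbation. For general $\Rey$, the only uniform information known to us comes from the energy inequality
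\begin{equation*}
\|u(T)-u_\infty\|_{L^2}^2+\int_0^T\|\nabla u\|_{L^2}^2\dd t\leq C(1+T).
\tag{1.3}
\end{equation*}
Writing $\langle f\rangle_T=T^{-1}\int_0^Tf\dd t$, we see that the mean dissipation $\langle\|\nabla u\|_{L^2}^2\rangle_T$ is bounded for $T\geq1$. In three dimensions this controls $u-u_\infty$ by the Sobolev inequality. In two dimensions, the averages $\bar u_r$ over concentric disks only satisfy
\begin{equation*}
|\bar u_r-\bar u_R|\leq C\Big(\log\frac Rr\Big)^{1/2}\|\nabla u\|_{L^2},\qquad R\geq 2r.
\tag{1.4}
\end{equation*}
So (1.3) allows the mean energy near a point $x$ to be as large as $\log|x|$. It also allows the fluid to come to rest around the obstacle, with a mean drag of order $1/\log T$.

The same logarithm is the central difficulty in the steady problem of Leray \cite{Leray}. Gilbarg and Weinberger \cite{GW} and Amick \cite{Amick} proved that steady flows past an obstacle with finite Dirichlet integral are bounded and have a limit at infinity; see also \cite{KPR19}. That Leray's solutions do not vanish identically was proved in \cite{Amick} under symmetry, and by Korobkov, Pileckas and Russo \cite{KPR21} in general. Korobkov and Ren \cite{KR}, \cite{GKR} found that for steady flows the logarithm in (1.4) can be removed on scales larger than the inverse of the speed; see \cite{KZ} for a recent refinement. The arguments of \cite{Amick}, \cite{KPR21}, \cite{KR} rest on maximum principles and level sets for the Bernoulli pressure $p+|u|^2/2$ and the vorticity. For time-dependent flows the Bernoulli pressure has no maximum principle.

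We remove the logarithm for time-dependent flows by a different method.

\begin{thm}[Boundedness in the mean]
Let $u$ be a solution of (1.1) with $u_0-u_\infty\in L^2$, and let $r\geq\max\{2d,1/|u_\infty|\}$. Then
\begin{equation*}
\sup_{x_0\in\R^2}\Big\langle\frac1{r^2}\int_{B(x_0,r)}|u-u_\infty|^2\dd x\Big\rangle_T\leq C\big\langle\|\nabla u\|_{L^2}^2\big\rangle_T+\frac{C'}{T^{1/3}}
\tag{1.5}
\end{equation*}
for $T\geq1$. The constant $C$ is absolute, and $C'$ depends on $\Omega$, $u_\infty$, $u_0$ and $r$. In particular, the left-hand side is bounded for $T\geq1$.
\end{thm}

The estimate (1.5) is false for the Stokes equations, since the left-hand side stays away from zero while the dissipation tends to zero. Applied to a disk containing the obstacle, it excludes the Stokes paradox at every Reynolds number.

\begin{thm}[Positivity of the drag]
Assume in addition that $\Omega^c$ is connected and contains the origin in its interior. There is an absolute constant $c>0$ such that
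\begin{equation*}
\liminf_{T\to\infty}\frac1T\int_1^TF\cdot u_\infty\dd t\geq\liminf_{T\to\infty}\big\langle\|\nabla u\|_{L^2}^2\big\rangle_T\geq\frac{c|u_\infty|^2}{\log(2+1/\Rey)}.
\tag{1.6}
\end{equation*}
Moreover, the fluid does not come to rest near the obstacle:
\begin{equation*}
\liminf_{T\to\infty}\Big\langle\int_{B(0,2d)}|u|^2\dd x\Big\rangle_T>0.
\tag{1.7}
\end{equation*}
\end{thm}

The lower bound in (1.6) depends neither on the initial data nor on the shape of the obstacle. As $\Rey\to0$, it has the same order as the drag of the steady solution of Finn and Smith \cite{FS}. For large $\Rey$, the two theorems apply regardless of whether the flow becomes steady, periodic or chaotic.

The method also applies when $\Omega=\R^2$. In this case bounded data generate global mild solutions \cite{GMS}, and $\|u\|_{L^\infty}=O(t)$ by \cite{Zelik}, \cite{Gallay}. For data with finite Dirichlet integral, the vorticity estimate gives a uniform bound in BMO only \cite{A21}. It leaves the mean velocity at a given place free to drift.

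\begin{thm}
Let $u$ be the mild solution in $\R^2$ for a solenoidal $u_0\in L^\infty$ with $\nabla u_0\in L^2$. Then, with an absolute constant $C$,
\begin{equation*}
\sup_{T>0}\sup_{x\in\R^2}\langle|u(x,\cdot)|^2\rangle_T\leq C(\|u_0\|_{L^\infty}+\|\nabla u_0\|_{L^2})^2.
\tag{1.8}
\end{equation*}
If $u_0\to u_\infty\in\R^2$ as $|x|\to\infty$, then $\sup_x\langle|u(x,\cdot)-u_\infty|^2\rangle_T\to0$ as $T\to\infty$.
\end{thm}

Finally, we extend the convergence theorem for steady flows \cite{GW}, \cite{Amick}, \cite{KPR19}, in its mean square form, to periodic flows. Let $m(r,t)$ be the average of $u(\cdot,t)$ on the circle $\{|x|=r\}$.

\begin{thm}
Let $(u,p)$ be a smooth solution of the Navier-Stokes equations in $\{|x|>R_0\}\times\R$. Assume that $u$ has period $\tau$ in time, that $\nabla u\in L^2(\{|x|>R_0\}\times(0,\tau))$, and that $m(r,t)-m(r,0)\to0$ as $r\to\infty$ for each $t$. Then there is a constant $u_\infty\in\R^2$ such that
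\[
\lim_{r\to\infty}\frac1r\int_0^\tau\int_{|x|=r}|u-u_\infty|^2\dd H\dd t=0.
\]
\end{thm}

The condition on $m$ only says that the fluid at infinity is not accelerated. It excludes solutions such as $u=a(t)$, $p=-a'(t)\cdot x$, and it is void for steady flows.

We explain the idea. Let $y=x-x_0$, and let $b_j(t)$ be an average of $u$ over $|y|\sim2^j$. The increment $b_{j+1}-b_j$ is a piece of the Biot-Savart integral of the vorticity $\omega$. It is linear in $\nabla u$ and is only square summable in $j$, which causes the loss in (1.4). Its component along $b_j$ satisfies
\begin{equation*}
|b_j\cdot(b_{j+1}-b_j)|\leq C\int_{|y|\sim2^j}|\omega|\frac{|b_j\cdot y^\perp|}{|y|^2}\dd y.
\tag{1.9}
\end{equation*}
The weight in (1.9) is the angular speed, seen from $x_0$, of a point moving with velocity $b_j$. Along a whole straight line, this speed has integral at most $\pi$. We exploit this by testing the equation for $|\omega|$ against the angle between $y$ and $b_j$. The right-hand side of (1.9) appears with a good sign, the fluxes between neighboring scales cancel, and the main errors are quadratic in $\nabla u$, hence summable in $j$. Multipliers that are monotone along straight lines go back to Morawetz \cite{Mor}, and were used for kinetic equations by Lions and Perthame \cite{LP}. The component of $b_{j+1}-b_j$ normal to $b_j$ is, up to similar errors, the time derivative of a circulation. The separate treatment of speed and direction follows \cite{GW}.

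Section 2 contains the Morawetz estimate. In Section 3 we apply it to averages of the velocity over annuli. Theorems 1.1 and 1.2 are proved in Section 4, and Theorems 1.3 and 1.4 in Section 5.

\section{A Morawetz estimate}

In this section a solution is compared with a constant vector on each of finitely many dyadic annuli. We estimate the innermost constant by the outermost one. Nothing is assumed outside the annuli.

We write $X\lesssim Y$ if $X\leq CY$ with an absolute constant $C$. Fix $x_0\in\R^2$ and set
\[
y=x-x_0,\quad y^\perp=(-y_2,y_1),\quad K(y)=\frac{y^\perp}{2\pi|y|^2},\quad \omega=\partial_1u_2-\partial_2u_1.
\]
Let $\chi$ be a fixed smooth non-increasing function with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $j\geq0$ we put
\[
\chi_j=\chi(2^{-j}|y|),\qquad\psi_j=\chi_{j+1}-\chi_j\geq0,\qquad A_j=\{2^j<|y|<2^{j+2}\}.
\]
The functions $\psi_j$, $\nabla\chi_j$ and $\nabla\chi_{j+1}$ vanish outside $A_j$.

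\begin{lem}
Let $0\leq i<J$, and let $(u,p)$ be a smooth solution of the Navier-Stokes equations near $\{2^i\leq|y|\leq2^{J+1}\}\times[0,T]$. Let $b_i,\dots,b_J:[0,T]\to\R^2$ be absolutely continuous. Assume that for $i\leq j<J$ there are $\e_j\in L^2(0,T)$ and $g_j\in L^1(0,T)$ such that
\begin{gather*}
b_{j+1}-b_j=\int\psi_j\omega K\dd y,\tag{2.1}\\
\|\nabla u\|_{L^2(A_j)}+2^{-j}\|u-b_j\|_{L^2(A_j)}\leq\e_j\tag{2.2}
\end{gather*}
for every $t$, and
\begin{equation*}
2^j|b_j'|\leq\e_j(|b_j|+\e_j)+g_j,\qquad g_j\geq2^{-j/2}\e_j
\tag{2.3}
\end{equation*}
for almost every $t$. For a constant vector $U\neq0$, set $s=|U|$ and $\kappa_j=\min\{1,(|b_j-U|+\e_j)/s\}$. Then
\begin{equation*}
\begin{aligned}
\int_0^T|b_i-U|^2\dd t\lesssim{}&\int_0^T\Big(|b_J-U|^2+\sum_{j=i}^{J-1}(\e_j^2+\kappa_jg_j)\Big)\dd t\\
&+\sum_{j=i}^{J-1}2^j\big(\e_j(0)+\min\{\e_j(T),s\}\big).
\end{aligned}
\tag{2.4}
\end{equation*}
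\end{lem}

We work under these assumptions for the rest of the section, and write $d_j=b_{j+1}-b_j$. By (2.1) and (2.2),
\begin{equation*}
|d_j|\lesssim\e_j,\qquad 2\pi|b_j\cdot d_j|\leq P_j:=\int|\omega|\psi_j\frac{|b_j\cdot y^\perp|}{|y|^2}\dd y\lesssim\e_j|b_j|.
\tag{2.5}
\end{equation*}
Our multiplier is the regularized angle
\[
h(y,b)=1+\arccos\frac{y\cdot b}{|b|\langle y\rangle},\qquad\langle y\rangle=(1+|y|^2)^{1/2},\quad b\neq0.
\]
We also set $h(y,0)=1$.

\begin{prop}
For $b\neq0$ we have $1\leq h\leq1+\pi$, $|\nabla_yh|\leq\langle y\rangle^{-1}$, $|\nabla_bh|\leq|b|^{-1}$ and
\begin{equation*}
b\cdot\nabla_yh\leq-\frac{|b\cdot y^\perp|}{2|y|^2}\quad(|y|\geq1),\qquad\|\Delta_yh\|_{L^2(A_j)}\lesssim2^{-j/2}.
\tag{2.6}
\end{equation*}
The map $b\mapsto h(y,b)b$ is Lipschitz on $\R^2$, uniformly in $y$.
\end{prop}

\begin{proof}
By rotation we may take $b=(|b|,0)$. With $\varrho=(1+y_2^2)^{1/2}$, we have $h=1+\pi/2-\arctan(y_1/\varrho)$. Therefore
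\[
\partial_1h=-\frac{\varrho}{\langle y\rangle^2},\qquad\partial_2h=\frac{y_1y_2}{\varrho\langle y\rangle^2},\qquad\Delta h=\frac{y_1}{\varrho^3\langle y\rangle^2}+\frac{2y_1}{\varrho\langle y\rangle^4}.
\]
This gives the bound for $\nabla_yh$ and the first part of (2.6). The second part follows from $|\Delta h|\leq3\varrho^{-3}\langle y\rangle^{-1}$. The function $h$ is homogeneous of degree zero in $b$ and is invariant under simultaneous rotations of $y$ and $b$. Hence $|b||\nabla_bh|=|y^\perp\cdot\nabla_yh|\leq1$, which also implies the last assertion.
\end{proof}

We define
\[
Z_j=\int|\omega|\psi_jh(y,b_j)\dd y,\qquad M_j=\min\{Z_j,2^j|b_j|\},
\]
and the fluxes
\[
Q_j[b]=\int|\omega|h(y,b)\,b\cdot\nabla\chi_j\dd y,\qquad Q_j=Q_j[b_j].
\]
The truncation in $M_j$ switches the multiplier off when $u$ is not close to the uniform flow $b_j$ on $A_j$. By (2.2) and Proposition 2.2, for $i\leq j<J$,
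\begin{equation*}
Z_j\lesssim2^j\e_j,\quad|Q_j|\lesssim\e_j|b_j|,\quad|Q_{j+1}|\lesssim\e_j|b_{j+1}|,\quad|Q_{j+1}[b_j]-Q_{j+1}|\lesssim\e_j^2.
\tag{2.7}
\end{equation*}

\begin{prop}[Morawetz inequality]
For $i\leq j<J$, the function $M_j$ is absolutely continuous, and almost everywhere
\begin{equation*}
M_j'+\frac12P_j\leq Q_{j+1}-Q_j+C(\e_j^2+g_j).
\tag{2.8}
\end{equation*}
\end{prop}

\begin{proof}
For $0\leq f\in L^1$, consider $\min\{\int fh(y,b)\dd y,2^j|b|\}$. This is Lipschitz in $f$. It is also Lipschitz in $b$ with constant $2^j$. Indeed, it is continuous at $b=0$, and wherever the first entry is the smaller one, its gradient in $b$ is at most $|b|^{-1}\int f\dd y\leq2^j$. Hence $M_j$ is absolutely continuous. Let $E$ be the relatively open set of times at which $Z_j<2^j|b_j|$.

\smallskip\noindent
\textit{Case 1.} $t\notin E$. Here $M_j=2^j|b_j|$, and $|b_j|\lesssim\e_j$ by (2.7). At almost every such time, (2.3) gives $M_j'\leq2^j|b_j'|\lesssim\e_j^2+g_j$. By (2.5) and (2.7), the terms $P_j$, $|Q_j|$ and $|Q_{j+1}|$ are all at most $C\e_j^2$. So (2.8) holds.

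\smallskip\noindent
\textit{Case 2.} $t\in E$. Here $b_j\neq0$ and $M_j=Z_j$. The vorticity solves $\partial_t\omega+u\cdot\nabla\omega-\Delta\omega=0$, so $|\omega|$ is a subsolution of the same equation. Testing against $\varphi=\psi_jh(y,b_j(t))\geq0$, we obtain
\[
Z_j'\leq\int|\omega|\big(\partial_t\varphi+\Delta\varphi+(u-b_j)\cdot\nabla\varphi+b_j\cdot\nabla\varphi\big)\dd y.
\]
Since $h\geq1$ and $Z_j<2^j|b_j|$, the first term is bounded by
\[
\frac{Z_j|b_j'|}{|b_j|}\leq\frac{Z_j}{2^j|b_j|}\big(\e_j|b_j|+\e_j^2+g_j\big)\leq2^{-j}Z_j\e_j+\e_j^2+g_j\lesssim\e_j^2+g_j.
\]
By Proposition 2.2, $\|\Delta\varphi\|_{L^2}\lesssim2^{-j/2}$ and $|\nabla\varphi|\lesssim2^{-j}$. Thus the second term is at most $C2^{-j/2}\e_j\leq Cg_j$, and the third is at most $C\e_j^2$ by (2.2). For the last term, (2.6) gives
\[
\int|\omega|\,b_j\cdot\nabla\varphi\dd y\leq-\frac12P_j+Q_{j+1}[b_j]-Q_j.
\]
The last estimate of (2.7) now yields (2.8).
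\end{proof}

Summing (2.8) would already control the variation of the speed $|b_j|$. To estimate $b_j-U$, we insert the weight
\[
k(b)=\min\{1,|b-U|/s\},\qquad k_j=k(b_j)\leq\kappa_j.
\]
We shall twice use the following consequence of (2.3):
\begin{equation*}
\frac{\min\{\e_j,s\}}{s}\,2^j|b_j'|\lesssim\e_j^2+\kappa_jg_j\qquad\textrm{if}\ |b_j|\leq2s.
\tag{2.9}
\end{equation*}

\begin{prop}
We have
\begin{equation*}
\begin{aligned}
\int_0^T\sum_{j=i}^{J-1}k_jP_j\dd t\lesssim{}&\int_0^T\Big(\e_i|b_i-U|+|b_J-U|^2+\sum_{j=i}^{J-1}(\e_j^2+\kappa_jg_j)\Big)\dd t\\
&+\sum_{j=i}^{J-1}2^j\e_j(0).
\end{aligned}
\tag{2.10}
\end{equation*}
\end{prop}

\begin{proof}
The function $k$ has Lipschitz constant $1/s$ and equals one for $|b|\geq2s$. For $b,\tilde b\in\R^2$,
\begin{equation*}
k(b)|b|\leq2|b-U|,\qquad|\tilde b|\,|k(b)-k(\tilde b)|\leq3|b-\tilde b|.
\tag{2.11}
\end{equation*}
The second inequality is clear if $|\tilde b|\leq3s$. If $|\tilde b|>3s$, its left-hand side vanishes unless $|b|<2s$, and then $|b-\tilde b|\geq|\tilde b|/3$.

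We multiply (2.8) by $k_j$. By (2.7) and (2.11), $|k_j-k_{j+1}||Q_{j+1}|\lesssim\e_j^2$. The derivative $k_j'$ vanishes when $|b_j|>2s$. Otherwise $M_j\lesssim2^j\min\{\e_j,s\}$ and $|k_j'|\leq|b_j'|/s$, so $|k_j'|M_j$ is estimated by (2.9). Consequently,
\[
(k_jM_j)'+\frac12k_jP_j\leq k_{j+1}Q_{j+1}-k_jQ_j+C(\e_j^2+\kappa_jg_j).
\]
We sum in $j$ and integrate in time. The fluxes cancel except for
\[
|k_iQ_i|\lesssim\e_i|b_i-U|,\qquad|k_JQ_J|\lesssim\e_{J-1}|b_J-U|.
\]
Since $k_jM_j\geq0$ at $t=T$ and $k_jM_j\lesssim2^j\e_j$ at $t=0$, (2.10) follows.
\end{proof}

We turn to the normal component of $d_j$.

\begin{prop}
The circulation $\Gamma_j=\int\psi_ju\cdot K\dd y$ satisfies
\begin{equation*}
|\Gamma_j|\lesssim2^j\e_j,\qquad|\Gamma_j'+b_j^\perp\cdot d_j|\lesssim\e_j^2+g_j.
\tag{2.12}
\end{equation*}
\end{prop}

\begin{proof}
The field $\psi_jK$ is solenoidal, has compact support and has integral zero. We may therefore replace $u$ by $u-b_j$ in $\Gamma_j$, which gives the first bound. Testing $\partial_tu+\omega u^\perp+\nabla(p+|u|^2/2)=\Delta u$ against $\psi_jK$, we find
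\[
\Gamma_j'=-\int\psi_j\omega\,u^\perp\cdot K\dd y-\int\nabla u:\nabla(\psi_jK)\dd y.
\]
The last integral is at most $C2^{-j}\e_j\leq Cg_j$ in absolute value. Replacing $u$ by $b_j$ in the first integral costs $C\e_j^2$, and turns that integral into $b_j^\perp\cdot d_j$ by (2.1).
\end{proof}

\begin{proof}[Proof of Lemma 2.1]
Fix $a\in C_c^\infty((1/2,2))$ with $0\leq a\leq1$ and $a=1$ on $[3/4,5/4]$, and let
\[
G(b)=|b|^2+s^2-2a(|b|/s)\,b\cdot U.
\]
This is a convex combination of $|b-U|^2$ and $|b|^2+s^2$, and these two quantities are comparable wherever $a(|b|/s)<1$. Hence $G(b)$ is comparable to $|b-U|^2$. Also $|\nabla^2G|\lesssim1$, and $\nabla G(b)=\lambda(b)b+\mu(b)b^\perp$ with
\[
\lambda(b)=2-2a(|b|/s)\frac{U\cdot b}{|b|^2}-2a'(|b|/s)\frac{U\cdot b}{s|b|},\qquad\mu(b)=-2a(|b|/s)\frac{U\cdot b^\perp}{|b|^2}.
\]
Both coefficients are bounded, have gradients at most $C/s$, and vanish at $b=U$. Thus $|\lambda|+|\mu|\lesssim k$. Moreover, $\mu$ is supported in $\{|b|\leq2s\}$. Taylor's formula and (2.5) give
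\begin{equation*}
G(b_j)-G(b_{j+1})\leq-\mu(b_j)\,b_j^\perp\cdot d_j+C(k_jP_j+\e_j^2).
\tag{2.13}
\end{equation*}

Let $\tilde\Gamma_j$ be the truncation of $\Gamma_j$ to $[-2^js,2^js]$, and let $N_j=\mu(b_j)\tilde\Gamma_j$. Then $|N_j|\lesssim|\tilde\Gamma_j|\lesssim2^j\min\{\e_j,s\}$. We claim that almost everywhere
\begin{equation*}
|N_j'+\mu(b_j)\,b_j^\perp\cdot d_j|\lesssim\e_j^2+\kappa_jg_j.
\tag{2.14}
\end{equation*}
The term $\tilde\Gamma_j\nabla\mu(b_j)\cdot b_j'$ in $N_j'$ is estimated by (2.9). On the set $\{|\Gamma_j|<2^js\}$ we have $\tilde\Gamma_j'=\Gamma_j'$, and we use (2.12) together with $|\mu(b_j)|\lesssim\kappa_j$. On the complement, $\tilde\Gamma_j'=0$ almost everywhere and $s\lesssim\e_j$. There $|\mu(b_j)b_j^\perp\cdot d_j|\lesssim s\e_j\lesssim\e_j^2$. This proves (2.14).

Inserting (2.14) into (2.13) and summing, we obtain
\[
G(b_i)\leq G(b_J)+\sum_{j=i}^{J-1}N_j'+C\sum_{j=i}^{J-1}(k_jP_j+\e_j^2+\kappa_jg_j).
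\]
We integrate over $(0,T)$ and apply (2.10). The term $\e_i|b_i-U|$ is absorbed by Young's inequality, and (2.4) follows.
\end{proof}

\section{Averages over annuli}

We now choose $b_j$ to be averages of the velocity and verify (2.1)--(2.3). The bound on $b_j'$ involves the pressure and is non-local. We derive it from the vorticity equation.

Let $m(r)$ be the average of $u$ on $\{|y|=r\}$, and set
\begin{equation*}
b_j=-\int_0^\infty\partial_r\big(\chi(2^{-j}r)\big)m(r)\dd r.
\tag{3.1}
\end{equation*}
Thus $b_j$ is the integral of $u$ against a smooth probability density, which is bounded by $C4^{-j}$ and supported in $\{2^j\leq|y|\leq2^{j+1}\}$.

\begin{lem}
Let $(u,p)$ be a smooth solution of the Navier-Stokes equations near $\{|y|\geq1\}\times[0,T]$. Assume that $D(t)=\int_{|y|>1}|\nabla u|^2\dd y$ is integrable on $(0,T)$ and that
\begin{equation*}
\lim_{j\to\infty}(b_j(t)-b_j(0))=0\qquad\textrm{for each}\ t\in[0,T].
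\tag{3.2}
\end{equation*}
Then, for $j\geq0$ and almost every $t$,
\begin{equation*}
|b_j'|\lesssim2^{-j}D^{1/2}(|b_j|+D^{1/2}+1).
\tag{3.3}
\end{equation*}
Moreover, for $0\leq i<J$ and every constant vector $U$ with $|U|\geq1$,
\begin{equation*}
\begin{aligned}
\int_0^T|b_i-U|^2\dd t\lesssim{}&\int_0^T(|b_J-U|^2+D)\dd t\\
&+2^J\big(D(0)^{1/2}+\min\{D(T)^{1/2},|U|\}\big).
\end{aligned}
\tag{3.4}
\end{equation*}
\end{lem}

The proof uses some estimates at a fixed time. We put
\begin{gather*}
\delta_j=\|\nabla u\|_{L^2(A_j)},\qquad\eta_j=\sum_{l\geq j}2^{(j-l)/4}\delta_l,\\
I_j=\int_{|y|\geq2^j}|\omega|\Big(\frac{|u|}{|y|^2}+\frac1{|y|^3}\Big)\dd y.
\end{gather*}

\begin{prop}
Let $u$ be a solenoidal field on $\{|y|>1\}$ with finite Dirichlet integral $D$. Then the averages (3.1) satisfy (2.1), and
\begin{equation*}
\|u-b_j\|_{L^2(A_j)}\lesssim2^j\delta_j,\qquad\sum_{j\geq0}\eta_j^2\lesssim D,\qquad2^jI_j\lesssim\eta_j(|b_j|+\eta_j+2^{-j}).
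\tag{3.5}
\end{equation*}
\end{prop}

\begin{proof}
In polar coordinates,
\[
\partial_ru-r^{-1}\partial_\theta u^\perp=(\Div u)e_r+\omega e_\theta.
\]
Hence $m'(r)$ is the average of $\omega e_\theta$ on the circle, and
\[
b_{j+1}-b_j=\int_0^\infty\psi_jm'\dd r=\int\psi_j\omega K\dd y.
\]
The first estimate in (3.5) is the Poincar\'e inequality on $A_j$. The second is Young's inequality for convolutions, because the annuli $A_j$ have bounded overlap. For $l\geq j$ we have $\delta_l\leq2^{(l-j)/4}\eta_j$, and so $|b_l|\lesssim|b_j|+2^{(l-j)/4}\eta_j$ by (2.1). The third estimate now follows from
\[
I_j\lesssim\sum_{l\geq j}2^{-l}\delta_l(|b_l|+\delta_l+2^{-l}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma 3.1]
For $L>j$, (2.1) gives $b_L-b_j=\int\omega\varphi\dd y$ with $\varphi=(\chi_L-\chi_j)K$. This function has compact support in $\{|y|\geq2^j\}$. It satisfies $|\nabla\varphi|\lesssim|y|^{-2}$ and $|\Delta\varphi|\lesssim|y|^{-3}$, uniformly in $L$. By the vorticity equation,
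\begin{equation*}
|(b_L-b_j)'|=\Big|\int\omega(u\cdot\nabla\varphi+\Delta\varphi)\dd y\Big|\lesssim I_j.
\tag{3.6}
\end{equation*}
We integrate between two arbitrary times and let $L\to\infty$. In view of (3.2), this gives $|b_j'|\lesssim I_j$ almost everywhere, and (3.3) follows from (3.5).

By (3.5) again, (2.2) and (2.3) hold for $\e_j=C\eta_j$ and $g_j=2^{-j/2}\e_j$, with a large absolute constant $C$. Since $|U|\geq1$, $\e_j\lesssim D^{1/2}$ and $|b_j-b_i|\lesssim(j-i)D^{1/2}$, we have
\begin{equation*}
\sum_{j=i}^{J-1}\kappa_j2^{-j/2}\e_j\lesssim D^{1/2}|b_i-U|+D.
\tag{3.7}
\end{equation*}
Lemma 2.1 and Young's inequality now give (3.4).
\end{proof}

\section{Large time estimates}

We return to (1.1). We first prove Theorem 1.1 for disks near the obstacle, and then for distant disks. Theorem 1.2 is deduced in the second subsection.

\subsection{Boundedness in the mean}

We use the following classical facts \cite{Lady}, \cite{Galdi}. Let $w$ be a smooth solenoidal field which vanishes near $\partial\Omega$ and equals $u_\infty$ for large $|x|$. There is a unique solution of (1.1) with
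\[
v=u-w\in C([0,\infty);L^2_\sigma)\cap L^2_{\mathrm{loc}}([0,\infty);H^1_0).
\]
It is smooth in $\Omega\times(0,\infty)$, and $v\in C^1((0,\infty);L^2)\cap C((0,\infty);H^2)$. By Hopf's construction \cite{Hopf}, we may choose $w$ so that $\||w-u_\infty||z|\|_{L^2}\leq\frac12\|\nabla z\|_{L^2}$ for all $z\in H^1_0(\Omega)$.

For completeness we recall how (1.3) follows. The energy equality reads
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2=\int_\Omega(v\cdot\nabla v)\cdot(w-u_\infty)\dd x+\int_\Omega(\Delta w-w\cdot\nabla w)\cdot v\dd x.
\]
The first integral is at most $\frac12\|\nabla v\|_{L^2}^2$. The second is taken over a fixed bounded set, so it is at most $C\|\nabla v\|_{L^2}$ by the Poincar\'e inequality. Integration in time gives (1.3).

Both sides of (1.5) behave in the same way under the scaling $u\mapsto ru(rx,r^2t)$. After a translation, we may therefore assume that
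\begin{equation*}
r=1,\qquad\Omega^c\subset\{|x|\leq1/2\},\qquad s=|u_\infty|\geq1.
\tag{4.1}
\end{equation*}
The time interval $(0,1)$ contributes $O(1/T)$ to the left-hand side of (1.5), uniformly in $x_0$. So we replace $u(t)$ by $u(t+1)$ and assume that $u$ is regular up to $t=0$. We may also assume $T\geq8$, since bounded $T$ is covered by (1.3) and the choice of $C'$.

In this subsection $U=u_\infty$ and $D(t)=\|\nabla u\|_{L^2(\R^2)}^2$. The zero extension of $u$ is solenoidal and belongs to $H^1_{\mathrm{loc}}(\R^2)$, so Proposition 3.2 applies with any center $x_0$. We write $b_j$ for the averages (3.1) centered at $x_0$, and $b_j^0$ for those centered at the origin. We define $J\geq1$ and $\mathcal D$ by
\[
2^J\leq T^{2/3}<2^{J+1},\qquad\mathcal D=\int_0^TD\dd t+C'T^{2/3},
\]
where $C'$ is a sufficiently large constant, independent of $T$ and $x_0$. Since $|b_j-U|\lesssim2^{-j}\|u-U\|_{L^2}$, we have $b_j(t)\to U$ as $j\to\infty$. By (1.3) and the choice of $J$,
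\begin{equation*}
\int_0^T|b_j-U|^2\dd t\lesssim\mathcal D\quad(j\geq J),\qquad2^J(D(0)^{1/2}+s)\lesssim\mathcal D.
\tag{4.2}
\end{equation*}

\begin{prop}
For all $j\geq0$, we have $\int_0^T|b_j^0-U|^2\dd t\lesssim\mathcal D$.
\end{prop}

\begin{proof}
For $j\geq J$ this is (4.2). For $j<J$ we apply Lemma 3.1 with $x_0=0$ and use (4.2) on the right-hand side of (3.4).
\end{proof}

When $x_0$ is far away, the identity (3.6) is not available, since its test function meets the obstacle. We remove the vorticity near the obstacle from the averages.

\begin{prop}
For $|x_0|\geq32$, we have $\int_0^T|b_0-U|^2\dd t\lesssim\mathcal D$.
\end{prop}

\begin{proof}
Define $J_0\geq2$ by $2^{J_0+3}\leq|x_0|<2^{J_0+4}$, and let $J_1=\min\{J_0,J\}$. The disk $B(x_0,2^{J_1+1})$ is disjoint from $B(0,2)$. For $0\leq j\leq J_1$ we set
\[
\tilde b_j=b_j+\beta,\qquad\beta(t)=\int\chi(|x|)\,\omega(x,t)K(x-x_0)\dd x.
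\]
Then $|\beta|\lesssim D^{1/2}/|x_0|$. Since $\beta$ does not depend on $j$, the vectors $\tilde b_j$ still satisfy (2.1).

\smallskip\noindent
\textit{Step 1. The time derivative.} Let $\zeta=1-\chi(|x|)$ and $\varphi=(\chi_L-\chi_j)K$. For large $L$ we have $\varphi=K$ on $B(0,2)$, and hence $b_L-\tilde b_j=\int\omega\zeta\varphi\dd x$. The function $\zeta\varphi$ has compact support in $\Omega$, so it is admissible in the vorticity equation. The terms in which no derivative falls on $\zeta$ are at most $CI_j$. The others are supported in $B(0,2)$, where $|\varphi|+|\nabla\varphi|\lesssim1/|x_0|$. Letting $L\to\infty$ as after (3.6), we see that $\tilde b_j$ is absolutely continuous and
\[
|\tilde b_j'|\lesssim I_j+\frac S{|x_0|},\qquad S=D^{1/2}\big(1+\|u\|_{L^2(B(0,2))}\big).
\]
By (3.5), the vectors $\tilde b_j$ satisfy (2.2) and (2.3) with
\[
\e_j=C\Big(\eta_j+\frac{D^{1/2}}{|x_0|}\Big),\qquad g_j=2^{-j/2}\e_j+C\frac{2^j}{|x_0|}S.
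\]
Since $J_1\leq|x_0|$, we have $\sum_{j<J_1}\e_j^2\lesssim D$.

\smallskip\noindent
\textit{Step 2. The error terms.} We apply Lemma 2.1 to $\tilde b_0,\dots,\tilde b_{J_1}$, with $\kappa_j$ formed from $\tilde b_j$. The first part of $g_j$ is handled by (3.7). For the second part, let
\[
X=D^{1/2}+|b_0^0-U|+|\tilde b_{J_1}-U|.
\]
The Poincar\'e inequality on $B(0,2)$ and $s\geq1$ give $S\lesssim D^{1/2}(s+X)$. Moreover,
\[
\kappa_j\leq1,\qquad s\kappa_j\leq|\tilde b_j-U|+\e_j\lesssim(1+J_1-j)X.
\]
Hence $\kappa_jS\lesssim(1+J_1-j)X^2$, and $\sum_{j<J_1}\kappa_j2^jS/|x_0|\lesssim X^2$. Lemma 2.1, Young's inequality and (4.2) yield
\begin{equation*}
\int_0^T|\tilde b_0-U|^2\dd t\lesssim\int_0^TX^2\dd t+\mathcal D.
\tag{4.3}
\end{equation*}

\smallskip\noindent
\textit{Step 3. The outermost scale.} If $J_1=J$, then $\int_0^T|b_{J_1}-U|^2\dd t\lesssim\mathcal D$ by (4.2). If $J_1=J_0$, the Poincar\'e inequality on $B(0,2^{J_0+5})$ gives $|b_{J_0}-b^0_{J_0+4}|\lesssim D^{1/2}$, and the same bound follows from Proposition 4.1. That proposition also estimates $b_0^0-U$. Since $|\beta|\lesssim D^{1/2}$, we conclude that $\int_0^TX^2\dd t\lesssim\mathcal D$. The assertion follows from (4.3).
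\end{proof}

\begin{proof}[Proof of Theorem 1.1]
By the Poincar\'e inequality, $\|u-b_0\|_{L^2(B(x_0,1))}^2\lesssim D$ for every $x_0$. If $|x_0|<32$, the same holds with $b_0^0$ in place of $b_0$. Propositions 4.1 and 4.2 therefore give
\[
\int_0^T\int_{B(x_0,1)}|u-U|^2\dd x\dd t\lesssim\mathcal D\qquad\textrm{for all}\ x_0\in\R^2.
\]
Dividing by $T$ proves (1.5). The last assertion follows from (1.3).
\end{proof}

\subsection{The drag}

\begin{proof}[Proof of Theorem 1.2]
We return to the original variables and take $r=\max\{2d,1/|u_\infty|\}$. Let $\bar u_\rho$ denote the average of $u$ on $B(0,\rho)$. Since the obstacle is connected, every circle $\{|x|=\rho\}$ with $\rho<d/2$ contains an arc on which $u=0$. The Poincar\'e inequality on these circles gives $|\bar u_{d/2}|\lesssim\|\nabla u\|_{L^2}$. By (1.4), it follows that $|\bar u_r|^2\lesssim\log(2+1/\Rey)\|\nabla u\|_{L^2}^2$. Hence
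\[
|u_\infty|^2\lesssim\log(2+1/\Rey)\|\nabla u\|_{L^2}^2+\frac1{r^2}\int_{B(0,r)}|u-u_\infty|^2\dd x.
\]
We average in time and apply (1.5). This proves the second inequality in (1.6).

Testing (1.1) against $u-u_\infty$, we obtain for $t>0$
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u-u_\infty\|_{L^2(\Omega)}^2+\|\nabla u\|_{L^2}^2=F\cdot u_\infty.
\]
Integration over $(1,T)$ gives the first inequality in (1.6).

For (1.7), choose a solenoidal $\varphi\in C_c^\infty(B(0,2d))$ which equals $u_\infty$ near $\Omega^c$. Testing (1.1) against $\varphi$ gives
\[
F\cdot u_\infty=-\frac{\mathrm d}{\mathrm dt}\int_\Omega u\cdot\varphi\dd x+\int_\Omega(u\otimes u:\nabla\varphi+u\cdot\Delta\varphi)\dd x.
\]
Let $e_T$ be the time average in (1.7). By (1.3),
\[
\frac1T\int_1^TF\cdot u_\infty\dd t\leq C\big(e_T+e_T^{1/2}+T^{-1/2}\big),
\]
with $C$ independent of $T$. Thus (1.6) implies (1.7).
\end{proof}

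\section{Extensions to the whole plane and to periodic flows}

The two remaining theorems follow from Lemma 3.1. They differ in the way the outermost average $b_J$ is controlled.

\subsection{The whole plane}

The mild solution in Theorem 1.3 is smooth for $t>0$ and bounded on finite time intervals. It satisfies $\|u\|_{L^\infty}\lesssim\|u_0\|_{L^\infty}$ for $t\leq c\|u_0\|_{L^\infty}^{-2}$, with an absolute constant $c>0$; see \cite{GMS}, \cite{Gallay}. For $1\leq q\leq\tilde q\leq\infty$, the evolution operator of the linear vorticity equation maps $L^q$ to $L^{\tilde q}$ with norm at most $Ct^{1/\tilde q-1/q}$, independently of the solenoidal drift \cite[Chapter 2]{GGS}. Consequently, $D(t)=\|\nabla u\|_{L^2}^2=\|\omega\|_{L^2}^2$ is non-increasing, and
\begin{equation*}
D(t)\to0\quad\textrm{as}\ t\to\infty,\qquad\|\nabla u\|_{L^4}\lesssim t^{-1/4}\|\nabla u_0\|_{L^2}.
\tag{5.1}
\end{equation*}
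The first assertion is obtained by approximating the initial vorticity in $L^2$ by integrable functions.

\begin{proof}[Proof of Theorem 1.3]
Let $\rho_j$ be the density that defines $b_j$, and let $\mathbb P$ be the Helmholtz projection. For a unit vector $e$ we have $\|\Delta\rho_j\|_{L^1}\lesssim4^{-j}$ and $\|\nabla\mathbb P(\rho_je)\|_{L^1}\lesssim2^{-j}$. The integral equation therefore gives
\begin{equation*}
|b_j(t)-b_j(0)|\lesssim\int_0^t\big(4^{-j}\|u\|_{L^\infty}+2^{-j}\|u\|_{L^\infty}^2\big)\dd t'.
\tag{5.2}
\end{equation*}
Thus (3.2) holds, uniformly in the center $x_0$. By Morrey's inequality,
\begin{equation*}
|u(x_0,t)-b_0(t)|\lesssim\|\nabla u\|_{L^4}.
\tag{5.3}
\end{equation*}

To prove (1.8), we scale so that $\|u_0\|_{L^\infty}+\|\nabla u_0\|_{L^2}=1$. Because of the short time bound, it suffices to treat $T\geq1$. Choose $J$ with $2^{J-1}\leq T<2^J$. Since $D\leq1$, (3.3) and Gronwall's inequality give $|b_J|\lesssim1$ on $[0,T]$. We apply (3.4) on $[t_0,T]$ with a unit vector $U$, and let $t_0\to0$. This gives $\langle|b_0|^2\rangle_T\lesssim1$. Together with (5.1) and (5.3), it proves (1.8).

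Now assume that $u_0\to u_\infty$. We claim that for every $U\neq0$,
\begin{equation*}
\limsup_{T\to\infty}\sup_{x\in\R^2}\langle|u(x,\cdot)-U|^2\rangle_T\lesssim|u_\infty-U|^2.
\tag{5.4}
\end{equation*}
By scaling we may take $|U|=1$. Given $\theta\in(0,1)$, choose $t_0>0$ with $D(t_0)\leq\theta^2$, and let $2^{J-1}\leq T<2^J$. By (5.2), $b_J(t_0)\to u_\infty$ as $T\to\infty$, uniformly in $x_0$. By (3.3) and Gronwall's inequality,
\[
|b_J(t)-b_J(t_0)|\lesssim\theta(1+|b_J(t_0)|),\qquad t_0\leq t\leq T.
\]
Applying (3.4) on $[t_0,T]$, we obtain
\[
\limsup_{T\to\infty}\sup_{x_0}\langle|b_0-U|^2\rangle_T\lesssim|u_\infty-U|^2+\theta(1+|u_\infty|^2).
\]
Since $\theta$ is arbitrary, (5.1) and (5.3) yield (5.4). Letting $U\to u_\infty$ finishes the proof.
\end{proof}

\subsection{Periodic flows}

\begin{proof}[Proof of Theorem 1.4]
By scaling we may assume $R_0<1$. We take $x_0=0$, write $\langle\cdot\rangle$ for the mean over one period, and set
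\[
D_i(t)=\int_{|x|>2^i}|\nabla u|^2\dd x,\qquad\bar b_j=\langle b_j\rangle,\qquad o_j=\sup_t|b_j(t)-\bar b_j|.
\]
The assumption on $m$ implies (3.2). Since $|b_j|\leq|b_0|+CjD_0^{1/2}$, (3.3) shows that $o_j\leq\int_0^\tau|b_j'|\dd t\to0$ as $j\to\infty$.

Choose $t_0$ with $D_0(t_0)<\infty$. We apply (3.4) to the rescaled solution $2^iu(2^ix,4^it)$, on the time interval that corresponds to $[t_0,t_0+N\tau]$. We divide by $N$ and let $N\to\infty$. The last term of (3.4) disappears, and in the original variables we obtain
\[
\langle|b_i-U|^2\rangle\lesssim\langle|b_J-U|^2\rangle+\langle D_i\rangle\qquad\textrm{for}\ J>i\ \textrm{and}\ |U|\geq2^{-i}.
\]
There is an admissible $U$ with $|U-\bar b_J|\leq2^{-i}$. For this choice,
\[
|\bar b_i-\bar b_J|\lesssim2^{-i}+o_J+\langle D_i\rangle^{1/2}.
\]
Hence $\{\bar b_j\}$ is a Cauchy sequence. Let $u_\infty$ be its limit. Then $b_j\to u_\infty$ uniformly in time. For $2^j\leq r\leq2^{j+1}$, the trace and Poincar\'e inequalities on $A_j$ give $r^{-1}\int_{|x|=r}|u-b_j|^2\dd H\lesssim D_j$. Since $\langle D_j\rangle\to0$, the theorem follows.
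\end{proof}

\begin{rems}
(i) The connectedness of the obstacle in Theorem 1.2 is used only to estimate $\bar u_{d/2}$. If $\Omega^c$ has several components and one of them has diameter $d_0$, we center the disks in that component. The same proof then gives (1.6) with $1/\Rey$ replaced by $\max\{2d,1/|u_\infty|\}/d_0$.

\noindent
(ii) Lemma 3.1 uses the equations only outside a disk. In particular, it does not depend on the boundary condition. The viscosity enters it only through the error term $2^{-j/2}\e_j$, which is the reason for the restriction $r\geq1/|u_\infty|$ in Theorem 1.1.

\noindent
(iii) Our estimates concern time averages, and the supremum over $x_0$ in (1.5) is taken after averaging. They do not bound $\|u(t)\|_{L^\infty}$ at individual times, so they answer the boundedness question of \cite{A21} only in the mean and, in exterior domains, only for $u_0-u_\infty\in L^2$. Nor do they decide whether the flow approaches a steady or periodic state.
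\end{rems}

\begin{thebibliography}{99}

\bibitem{A18} K.~Abe, Global well-posedness of the two-dimensional exterior Navier-Stokes equations for non-decaying data, \emph{Arch. Ration. Mech. Anal.} 227 (2018), 69--104.

\bibitem{A20} K.~Abe, Liouville theorems for the Stokes equations with applications to large time estimates, \emph{J. Funct. Anal.} 278 (2020), 108321.

\bibitem{A21} K.~Abe, On the large time $L^\infty$-estimates of the Stokes semigroup in two-dimensional exterior domains, \emph{J. Differential Equations} 300 (2021), 337--355.

\bibitem{Amick} C.~J.~Amick, On Leray's problem of steady Navier-Stokes flow past a body in the plane, \emph{Acta Math.} 161 (1988), 71--130.

\bibitem{FS} R.~Finn and D.~R.~Smith, On the stationary solutions of the Navier-Stokes equations in two dimensions, \emph{Arch. Rational Mech. Anal.} 25 (1967), 26--39.

\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.

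\bibitem{Gallay} T.~Gallay, Infinite energy solutions of the two-dimensional Navier-Stokes equations, \emph{Ann. Fac. Sci. Toulouse Math.} 26 (2017), 979--1027.

\bibitem{GGS} M.-H.~Giga, Y.~Giga and J.~Saal, \emph{Nonlinear Partial Differential Equations}, Birkh\"auser, 2010.

\bibitem{GMS} Y.~Giga, S.~Matsui and O.~Sawada, Global existence of two-dimensional Navier-Stokes flow with nondecaying initial velocity, \emph{J. Math. Fluid Mech.} 3 (2001), 302--315.

\bibitem{GW} D.~Gilbarg and H.~F.~Weinberger, Asymptotic properties of steady plane solutions of the Navier-Stokes equations with bounded Dirichlet integral, \emph{Ann. Scuola Norm. Sup. Pisa} 5 (1978), 381--404.

\bibitem{GKR} J.~Guillod, M.~Korobkov and X.~Ren, Existence and uniqueness for plane stationary Navier-Stokes flows with compactly supported force, \emph{Comm. Math. Phys.} 397 (2023), 729--762.

\bibitem{Hopf} E.~Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, \emph{Math. Ann.} 117 (1941), 764--775.

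\bibitem{KPR19} M.~Korobkov, K.~Pileckas and R.~Russo, On convergence of arbitrary $D$-solution of steady Navier-Stokes system in 2D exterior domains, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 385--407.

\bibitem{KPR21} M.~Korobkov, K.~Pileckas and R.~Russo, Leray's plane steady state solutions are nontrivial, \emph{Adv. Math.} 376 (2021), 107451.

\bibitem{KR} M.~Korobkov and X.~Ren, Leray's plane stationary solutions have the prescribed limit at infinity in the case of small Reynolds numbers, \emph{J. Math. Pures Appl.} 158 (2022), 71--89.

\bibitem{KZ} M.~Korobkov and Z.~Zhuang, Sharp basic velocity estimates for the plane steady Navier-Stokes equations through vorticity, arXiv:2609.30844.

\bibitem{Lady} O.~A.~Ladyzhenskaya, \emph{The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.

\bibitem{Leray} J.~Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \emph{J. Math. Pures Appl.} 12 (1933), 1--82.

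\bibitem{LP} P.-L.~Lions and B.~Perthame, Lemmes de moments, de moyenne et de dispersion, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 314 (1992), 801--806.

\bibitem{Mae} Y.~Maekawa, On stability of physically reasonable solutions to the two-dimensional Navier-Stokes equations, \emph{J. Inst. Math. Jussieu} 20 (2021), 517--568.

\bibitem{MS} P.~Maremonti and S.~Shimizu, Global existence of solutions to 2-D Navier-Stokes flow with non-decaying initial data in exterior domains, \emph{J. Math. Fluid Mech.} 20 (2018), 899--927.

\bibitem{Mor} C.~S.~Morawetz, Time decay for the nonlinear Klein-Gordon equation, \emph{Proc. Roy. Soc. London Ser. A} 306 (1968), 291--296.

\bibitem{Zelik} S.~Zelik, Infinite energy solutions for damped Navier-Stokes equations in $\R^2$, \emph{J. Math. Fluid Mech.} 15 (2013), 717--745.

\end{thebibliography}

\end{document}
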